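\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\KK{\mathbb{K}}
\def\FF{\mathbb{F}}
\def\eps{\varepsilon}
\def\rx{\mathbb{R}[\underline{x}]}
\def\WW{\mathcal{W}(d)}
\def\OO{\mathcal{O}}
\def\mm{\mathfrak{m}}
\def\LL{\mathfrak{L}}
\def\ab{\mathfrak{a}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{citethm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}{Question}
\renewcommand{\theconj}{\Alph{conj}}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\begin{document}
\title[Finsler's Lemma and Artin's Theorem]{Finsler's Lemma and Artin's Theorem for Second Order Differential Operators}
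\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14P99, 13J30, 16S32, 12H05, 26D10}
\keywords{Weyl algebra, Positivstellensatz, matrix polynomials, Hardy inequalities, valued differential fields}

\begin{abstract}
Let $P$ be a real symmetric differential operator of order at most two with polynomial coefficients in any number of variables. We show that $P$ is nonnegative on the test functions supported off some algebraic hypersurface iff $\sum_j c_jPc_j$ is a sum of hermitian squares in the Weyl algebra for some nonzero polynomials $c_j$. This happens iff the matrix polynomial that represents $P$ becomes positive semidefinite, on a dense open set, after the addition of a semialgebraic null Lagrangian. We assume neither ellipticity nor any condition at infinity. In order zero the result is Artin's solution of Hilbert's 17th problem. The main tool is an Artin--Lang theorem for foliations.
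\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

By Finsler's Lemma, a quadratic form that is positive on the nontrivial zeros of a second form becomes positive definite when we subtract a suitable multiple of the second form. Cimpri\v c \cite{c1} studied this for forms whose coefficients are polynomials. He found a rational multiplier when the second form is negative semidefinite outside a ball, and showed that in general the behaviour at infinity can prevent this. His results belong to a programme \cite{c2} whose goal is an algebraic description of inequalities $\langle \pi(f)v,v\rangle\ge 0$, where $\pi$ is a representation of a $\ast$-algebra. We treat the case in which the constraint on the vector $v$ is differential, namely $v=(\nabla u,u)$. This leads from matrix polynomials to the Weyl algebra.

Write $\rx=\RR[x_1,\ldots,x_d]$. The Weyl algebra $\WW$ consists of the differential operators on $\RR^d$ with complex polynomial coefficients. Its involution is the formal adjoint, and $\sum\WW^2$ is the set of finite sums of elements $L^\ast L$. The real symmetric elements of order at most two are the operators
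$$Pu=-\dv(A\nabla u)+Vu,$$
where $A$ is a symmetric $d\times d$ matrix over $\rx$ and $V\in\rx$. For real $u$ put
$$q(u)=\langle Pu,u\rangle=\int\big(\nabla u^TA\nabla u+Vu^2\big)\,dx.$$

\begin{conj}
\label{conjA}
For which $A$ and $V$ are the following equivalent?
\begin{enumerate}
\item[(A1)] There is a nonzero $p\in\rx$ such that $q(u)\ge0$ for every $u\in C_c^\infty(\{p\ne0\})$.
\item[(A2)] There are nonzero $c_1,\ldots,c_k\in\rx$, $k\ge1$, such that
$$c_1Pc_1+\ldots+c_kPc_k\in\textstyle\sum\WW^2.$$
\item[(A3)] There are a dense open semialgebraic set $\Omega\subseteq\RR^d$ and a Nash map $b\colon\Omega\to\RR^d$ such that
$$\left[\begin{array}{cc}A&0\\0&V\end{array}\right]+\left[\begin{array}{cc}0&b\\b^T&\dv b\end{array}\right]\succeq0\quad\text{on }\Omega.$$
\end{enumerate}
\end{conj}

The second matrix in (A3) represents the null Lagrangian $\dv(bu^2)$, so $b$ is a Finsler multiplier for the constraint $v=(\nabla u,u)$. Our main result is the following (Theorem \ref{main}).

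\begin{citethm}[Positivstellensatz for second order operators]
Properties (A1), (A2) and (A3) are equivalent for every $d$, $A$ and $V$. In particular, (A2) holds whenever $P$ is nonnegative in the Schr\"odinger representation.
\end{citethm}

For $A=0$ this is Artin's theorem. The problem of extending that theorem to $\ast$-algebras such as $\WW$ is discussed in \cite[Section 4.1]{sch2} and \cite{ss}; see also \cite[Section III]{hastings}. The closest earlier result is Schm\"udgen's strict Positivstellensatz \cite{sch1}. It requires the part of highest total degree in $x$ and $\partial$ to be positive definite. Among nonconstant operators of order at most two, this leaves only those of total degree two. The variants in \cite{c3} and \cite{nahas} also assume strict positivity at infinity. In our theorem the rank of $A$ and the growth of $A$ and $V$ are arbitrary, the inequality may be sharp, and the converse holds.

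For elliptic operators, the Allegretto--Piepenbrink theorem \cite[Section C8]{simon} produces a multiplier $b$ from a positive solution of $Pu=0$. Such a multiplier is usually transcendental. Polynomial multipliers for variational problems on compact domains are studied in \cite{cbfg}. The implication from (A1) to (A3) says that every Hardy type inequality with polynomial weights has a semialgebraic proof off a hypersurface.

We do not prove that a single denominator suffices in (A2), and we do not treat complex operators or operators of higher order. So the question whether every nonnegative $a\in\WW$ satisfies $c^\ast ac\in\sum\WW^2$ for some $c\ne0$ is not settled here. With denominators from $\rx$, the restriction on the order is necessary (Example \ref{exorder}).

Artin's proof has two halves. An element that is not a sum of squares is negative at some ordering, and orderings are limits of real points. We follow the same plan. The orderings that matter here are those for which certain vector fields are \emph{small}, that is, they map finite elements to infinitesimals. Points must then be replaced by large pieces of leaves. For one vector field our result reads as follows (see Theorem \ref{al} for the general case).

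\begin{citethm}[Artin--Lang theorem for flows]
Suppose that a rational vector field $X$ on $\RR^d$ is small for an ordering of $\RR(\underline x)$, and that $f_1,\ldots,f_k$ are positive for this ordering. Then the set $\{f_1>0,\ldots,f_k>0\}$ contains trajectories of $X$ of arbitrarily long duration.
\end{citethm}

An ordering may follow a divergent formal solution, so this statement is related to the theorem of Le Gal and Sanz S\'anchez \cite{lgs} on trajectories asymptotic to formal invariant curves. We need arbitrary orderings and leaves of arbitrary dimension, and we use no resolution of singularities of vector fields.

The paper is organized as follows. In Section \ref{sec2} we prove the easy implications and restate (A1) as a condition (A1') on orderings. Section \ref{sec3} deduces (A2) from (A1'). Section \ref{sec4} contains two structural results on derivations of valued fields. We use them in Section \ref{sec5} to prove the Artin--Lang theorem for foliations. Section \ref{sec6} completes the proof of the main theorem and gives applications and examples. We refer to \cite{bcr} for semialgebraic geometry and the real spectrum.

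\section{Geometric reformulation of the Question}
\label{sec2}

Put $K=\RR(\underline x)$. Each of (A1), (A2), (A3) implies that $A\succeq0$ everywhere; for (A1), use rapidly oscillating test functions. Diagonalization over $K$ and Artin's theorem then give
$$A=\sum_{i=1}^mX_iX_i^T,\qquad X_i\in K^d.$$
We regard the $X_i$ as derivations of $K$. For $f\in K$ and $a\in K^m$ write $Xf=(X_1f,\ldots,X_mf)$, $X\cdot a=\sum_iX_ia_i$ and $|a|^2=\sum_ia_i^2$. The operators $Y_i=X_i+\frac12\dv X_i$ are skew-symmetric, and $P=-\sum_iY_i^2+W$ for some $W\in K$. For every $a\in K^m$ we have the Riccati identity
\begin{equation}
\label{riccati}
P=\sum_i(Y_i+a_i)^\ast(Y_i+a_i)+\delta(a),\qquad\delta(a):=W+X\cdot a-|a|^2.
\end{equation}
If $e_j$ are smooth functions with $\sum_je_j^2=1$, we also have the IMS localization formula
\begin{equation}
\label{ims}
\sum_je_jPe_j=P+\sum_j|Xe_j|^2.
\end{equation}

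\begin{prop}
\label{easy}
Property (A2) implies (A3), and (A3) implies (A1).
\end{prop}

\begin{proof}
The second claim holds because $\int\dv(bu^2)=0$ and the complement of $\Omega$ lies in a hypersurface.

Assume (A2). Leading symbols of hermitian squares do not cancel, so the squares in (A2) are squares of operators of order at most one. Put $e_j=|c_j|/(\sum_lc_l^2)^{1/2}$ and $g=\sum_j|Xe_j|^2$. By \eqref{ims}, on a dense open semialgebraic set the form $q(u)+\int gu^2$ is the integral of a positive semidefinite form in $(\nabla u,u)$ with Nash coefficients. Hence (A3) holds with $V+g$ in place of $V$. By Schur complements, this means that
\begin{equation}
\label{schur}
|a|^2\le V+g+\dv\Big(\sum_ia_iX_i\Big)
\end{equation}
on a dense open set for some semialgebraic map $a$. Semialgebraic maps are Nash on dense open sets, so it suffices to remove the summands of $g$ from \eqref{schur} one at a time.

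Consider a summand $\varphi^2$, where $\varphi=X_ie$ and $e=e_j$. Where $\varphi=0$ we change nothing. Elsewhere we may assume that $0<e<1$, and we replace $a_i$ by $a_i+\varphi\,k(e)$. The left side minus the right side of \eqref{schur} increases by
$$k(e)\psi+\varphi^2\big(k(e)^2-k'(e)\big),\qquad\psi:=2a_i\varphi-X_i\varphi-\varphi\dv X_i.$$
Take $k(e)=e/(1-e)$ where $\psi\le0$ and $k(e)=(e-1)/e$ where $\psi>0$. In both cases $k'\ge1+k^2$, so the increase is at most $-\varphi^2$.
\end{proof}

Let $\alpha$ be an ordering of a field containing $\RR$. Its finite elements form a valuation ring $\OO_\alpha$ with residue field $\RR$, whose maximal ideal $\mm_\alpha$ consists of the infinitesimals. All derivations below are $\RR$-linear. A derivation is \emph{small} for $\alpha$ if it maps $\OO_\alpha$ into $\mm_\alpha$. A small derivation stays small on every ordered algebraic extension \cite[Proposition 6.2.1]{adh}.

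For $\Phi\in K^\times$ put $\sigma_\Phi=X\Phi/(4\Phi)\in K^m$. The geometric form of (A1) is the following.
\begin{enumerate}
\item[(A1')] Let $\varphi^2=\Phi\in K^\times$, and let $\alpha$ be an ordering of $K(\varphi)$ for which all $\varphi^{-1}X_i$ are small. Then $\delta(\sigma_\Phi)>_\alpha-\eta\Phi$ for every real $\eta>0$.
\end{enumerate}
We show in Section \ref{sec6} that (A1) implies (A1').

\section{From orderings to sums of squares}
\label{sec3}

\begin{prop}
\label{algebra}
If $A\ne0$, then (A1') implies (A2).
\end{prop}

\begin{proof}
Let $\mathcal S$ be the set of all $f\in K$ such that, for some $c_j\in K$, the operator $\sum_jc_jPc_j-f$ is a sum of hermitian squares of operators with rational coefficients. If $1\in\mathcal S$, then the $c_j$ are not all zero. Multiplying on both sides by a suitable polynomial then gives (A2). Assume that $1\notin\mathcal S$.

The set $-\mathcal S$ is then a proper quadratic module of $K$, so it lies in a semiordering. The finite elements of this semiordering form a valuation ring $\OO$ with residue field $\RR$, and the units of $\OO$ with positive residue belong to the semiordering \cite[Chapter 5]{pd}. Let $v\colon K^\times\to\Gamma$ be the valuation. Write $f\prec g$ for $v(f)>v(g)$, and use $\preccurlyeq$ and $\asymp$ accordingly. Call $f$ \emph{definite} if it is a nonzero square times a unit with positive residue. Then $\mathcal S$ has no definite element. By the Baer--Krull theorem, a nonzero element that is not definite is negative for some ordering $\alpha$ with $\OO_\alpha=\OO$.

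By \eqref{riccati}, $\delta(a)\in\mathcal S$. Apply \eqref{ims} to $(1-c^2)/(1+c^2)$ and $2c/(1+c^2)$ to see that $\delta(a)+4|Xc|^2/(1+c^2)^2\in\mathcal S$. Here we may replace $c\in\OO$ by a large real multiple of $c$ minus its residue. Since $X\ne0$, we conclude that
\begin{equation}
\label{star}
\delta(a)\ne0\quad\text{and}\quad|Xc|^2\prec\delta(a)\qquad(a\in K^m,\ c\in\OO).
\end{equation}
We will also use the identity
\begin{equation}
\label{shift}
\delta(\sigma_\Phi+b)=\delta(\sigma_\Phi)+X\cdot b-2\sigma_\Phi\cdot b-|b|^2.
\end{equation}

\medskip
Claim 1: \textit{Let $\Phi\in K^\times$ satisfy $|Xc|^2\prec\Phi$ for all $c\in\OO$. If $v(\Phi)\notin2\Gamma$, suppose also that $|Xf|^2\prec f\Phi$ for all nonzero $f\in\OO$. Then $\delta(\sigma_\Phi)\prec\Phi$.}

Choose an ordering with ring $\OO$ for which $\delta(\sigma_\Phi)<0$. Change the sign of $\Phi$ so that $\Phi>0$, and extend the ordering to $K(\varphi)$, $\varphi^2=\Phi$. By (A1') it suffices to show that the $\varphi^{-1}X_i$ are small. If $v(\Phi)\in2\Gamma$, this holds because smallness passes to algebraic extensions. Otherwise each finite element is $c_1+c_2\varphi$ with $c_1\in\OO$ and $f:=c_2^2\Phi\in\OO$. For $c_2\ne0$ we have $|X(c_2\varphi)|^2=|Xf|^2/(4f)\prec\Phi$, as required.

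\medskip
Claim 2: \textit{$|Xf|^2\prec f\delta(a)$ for all $a\in K^m$ and all nonzero $f\in\OO$.}

Suppose not. Then $f\prec1$ by \eqref{star}. After renumbering, $\varphi:=X_1f/f$ satisfies $f\varphi^2\succcurlyeq\delta(a)$. Put $X'=\varphi^{-1}X$. By \eqref{star},
\begin{equation}
\label{gap}
|X'c|^2\prec f\qquad(c\in\OO).
\end{equation}
Let $\Gamma_0=\{\gamma\in\Gamma\mid n|\gamma|<v(f)\text{ for all }n\}$, and let $\OO'\supseteq\OO$ be the valuation ring with value group $\Gamma/\Gamma_0$.

There is no $g$ with $\Gamma_0<v(g)\le\frac12v(f)$. Indeed, for such $g$ choose $n$ with $0\le v(f/g^n)<v(g)$. Since $X_1'f=f$, one of the elements $c=g$ and $c=f/g^n$ satisfies $X_1'c\succcurlyeq c$. This contradicts \eqref{gap}. Applying this to $g$ and $f/g$, we see that $f$ generates the maximal ideal of $\OO'$. Now \eqref{gap}, applied to $c$ or $1/c$, shows that $X_i'\OO'\subseteq f\OO'$ for all $i$.

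Put $\delta_0=\delta(\sigma_{\varphi^2})/\varphi^2$. By \eqref{shift},
\begin{equation}
\label{scaled}
\delta(\sigma_{\varphi^2}+\varphi b)/\varphi^2=\delta_0+X'\cdot b-|b|^2.
\end{equation}
If $\psi$ is a unit of $\OO'$, then $\sigma_{\varphi^2\psi^2}=\sigma_{\varphi^2}+\varphi b$ with $b=X'\psi/(2\psi)\in(f\OO')^m$. Claim 1 for $\Phi=\varphi^2\psi^2$ therefore gives $\delta_0\prec\psi^2$. As $\psi$ is arbitrary, $\delta_0=fg$ with $g\in\OO'$.

For $b=(-fg,0,\ldots,0)$ the right side of \eqref{scaled} equals $-fX_1'g-f^2g^2\in f^2\OO'$. So it is $\preccurlyeq f^2\psi^2$ for some unit $\psi$ of $\OO'$. But $c=f\psi\in\OO$ satisfies $X_1'c\asymp f\psi$. This contradicts \eqref{star} and proves Claim 2.

\medskip
We now iterate, as in the logarithmic refinements of Hardy's inequality. Put $\Phi_0=\delta(0)$ and $\Phi_{n+1}=\delta(\sigma_{\Phi_n})$. By the two claims, $t_n:=\Phi_{n+1}/\Phi_n\prec1$. Fix $n$, write $\Phi=\Phi_{n+1}$, and put $b=\sigma_{\Phi_n}-\sigma_\Phi=-Xt_n/(4t_n)$. By \eqref{shift},
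$$\Phi=\Phi_{n+2}-|b|^2+\sum_{b_i\ne0}\frac{b_i}2\,\frac{X_if_i}{f_i},\qquad f_i:=\frac{b_i^2}{\Phi}.$$
Claim 2, applied to $f_i$ or $1/f_i$, shows that the $i$-th summand is $\prec\Phi$ or $\prec b_i^2$. Hence $|b|^2\asymp\Phi$, that is,
$$|Xt_n/t_n|^2\asymp\Phi_{n+1}.$$
The rational rank of $\Gamma$ is at most $d$, so some nontrivial finite product $c=\prod_nt_n^{k_n}$, $k_n\in\ZZ$, is a unit of $\OO$. If $n$ is the first index with $k_n\ne0$, then $|Xc|^2\asymp\Phi_{n+1}$. This contradicts \eqref{star}.
\end{proof}

\section{Monotone derivations}
\label{sec4}

In this section $w$ is a nontrivial valuation with values in $\RR$ that is trivial on $\RR$. We write $\OO$, $\mm$ and $k$ for its ring, maximal ideal and residue field. For a subring $R$ put $R_N=\{f\in R\mid w(f)\ge N\}$. To \emph{localize} a subring of $\OO$ means to invert its elements of value $0$. A derivation $X$ is \emph{monotone} if $w(Xf)\ge w(f)$ for all $f$. Monotonicity passes to algebraic extensions \cite[Corollary 6.3.10]{adh}.

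The ring generated by the iterated derivatives of finitely many functions need not be finitely generated. The next result says that, to any finite precision and after localization, it is.

\begin{prop}
\label{tame}
Let $K$ be a finitely generated field over $\RR$, valued by $w$, and let $X_1,\ldots,X_m$ be monotone derivations. Let $S\subset\OO$ be a finite set whose residues contain a transcendence basis of $k$ over $\RR$. Let $R$ be the localization of the $\RR$-algebra generated by all $X_{i_1}\cdots X_{i_l}s$ with $l\ge0$ and $s\in S$.

Then for each $N>0$ there is a finitely generated subalgebra of $R$ whose localization maps onto $R/R_N$. In particular, $R/R_N$ is Artinian, and $w$ takes only finitely many values below $N$ on $R$.
\end{prop}

We use the following facts from \cite{adh} on valued fields with one derivation $\partial$ such that $\partial\mm\subseteq\mm$. Any extension of the differential residue field is realized by an extension with the same value group (Corollary 6.3.3). If the residue derivation is nontrivial, there is a spherically complete immediate extension (Corollary 6.9.5). Both extensions again satisfy $\partial\mm\subseteq\mm$. Suppose that the field is spherically complete, and that every nonzero linear differential operator over its residue field is surjective. Then every differential polynomial over $\OO$ whose reduction has degree one has a zero in $\OO$ (Corollary 7.0.2). Moreover, every differential subfield of $\OO$ then extends to a differential subfield that maps onto the residue field (Proposition 7.1.3).

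Step 2 below adapts Kaplansky's argument for immediate extensions; compare \cite{scanlon} and \cite[Chapter 7]{adh}. Step 4 is the uniqueness of Chen--Fliess series \cite{fliess}.

\begin{proof}
\textit{Step 1: One generic derivation.} Adjoin indeterminates $\theta_{ij}$ ($1\le i\le m$, $j\ge0$) to $K$, with the Gauss valuation. Define $\partial=\sum_i\theta_{i0}X_i$ on $K$ and $\partial\theta_{ij}=\theta_{i,j+1}$. Then $\partial$ is monotone, and $T=\RR(\theta)$ is a differential subfield of the valuation ring.

Adjoin further an indeterminate constant of each real value, again with the Gauss valuation. The field so obtained and its residue field are differentially algebraic over $T$. The facts above give an extension $\KK$ with value group $\RR$, and a differential subfield $\FF\supseteq T$ of its valuation ring, with the following properties.
\begin{itemize}
\item $\FF$ maps onto the residue field and is differentially algebraic over $T$.
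\item Every value is the value of a constant. In particular, $\partial$ is monotone.
\item For $0\ne L\in\FF[\partial]$ and $z\in\KK$ there is $h$ with $Lh=z$ and $w(h)\ge w(z)$.
\end{itemize}

\textit{Step 2: Approximation by solutions of linear equations.} Let $\mathcal D$ be the set of all $a\in\KK$ such that $La=0$ for some nonzero $L\in\FF[\partial]$. It is a differential ring that contains $\FF$ and the constants. Put $\mu(y)=\sup_{a\in\mathcal D}w(y-a)$. The properties above give
$$\mu(y)>w(y)\quad(y\ne0),\qquad\mu(cLy)=w(c)+\mu(y)$$
for nonzero constants $c$ and nonzero $L\in\FF[\partial]$. For the nontrivial inequality in the second formula, take $a\in\mathcal D$ and solve $Lh=Ly-a$ with $w(h)\ge w(Ly-a)$. Then $y-h\in\mathcal D$.

Suppose that $\mu:=\mu(y)<\infty$. Let $p$ be a differential polynomial over $\FF$ of degree $n\ge1$. Let $\beta_l$ be the least value at $y$ of a partial derivative of $p$ of order $l$. We show by induction on $n$ that $\beta_1<\infty$ and
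\begin{equation}
\label{kap}
\mu(p(y))=\mu+\beta_1.
\end{equation}
We have $\beta_n=0$. The induction hypothesis for the partial derivatives, together with $w(z)<\mu(z)$, gives $\beta_l<\mu+\beta_{l+1}$ for $1\le l<n$. Thus $\beta_1+\mu<\beta_l+l\mu$ for $l\ge2$.

The linearization of $p$ at $y$ is $c(L+L')$, where $c$ is a constant of value $\beta_1$, $0\ne L\in\FF[\partial]$, and the coefficients of $L'$ have positive value. Choose $a\in\mathcal D$ such that $h=y-a$ has value close to $\mu$. Taylor expansion at $y$ gives
$$w\big(p(y)-p(a)-cLh\big)>\beta_1+\mu.$$
Since $p(a)\in\mathcal D$ and $\mu(cLh)=\beta_1+\mu$, this proves \eqref{kap}.

By \eqref{kap}, $p(y)\ne0$. The elements of $K$ are differentially algebraic over $T$, so $\mu(s)=\infty$ for every $s\in K$.

\textit{Step 3: Finiteness for $\partial$.} For $s\in S$ write $s\equiv g_s+b_s$ modulo $\KK_N$, with $g_s\in\FF$, $b_s\in\mathcal D$ and $w(b_s)>0$. Let $\FF_1\subseteq\FF$ be a differential field, finitely generated as a field over $T$, that contains the $g_s$ and the coefficients of equations for the $b_s$.

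Modulo $\KK_N$, the algebra $T[\partial^ns\mid n\ge0,\ s\in S]$ lies in the $\FF_1$-span of finitely many monomials in derivatives of the $b_s$. A finite-dimensional $\FF$-subspace of $\KK$ has a basis with distinct values. So, after enlarging $\FF_1$, this algebra lies in $\sum_i\FF_1e_i+\KK_N$, where the finitely many $e_i$ have distinct values.

Let $R'$ be the localization of this algebra, with residue field $\kappa'$. Then $w$ takes finitely many values below $N$ on $R'$. The quotient of two elements of $R'$ of the same value $<N$ has its residue in $\FF_1\cap k(\theta)$. This field is finitely generated over $T$ and algebraic over $\kappa'$, hence finite over $\kappa'$. Therefore $R'/R'_N$ has finite length, and $\kappa'$ is finitely generated over $T$. So for some $n_0$ the localization of $T[\partial^ns\mid n\le n_0,\ s\in S]$ maps onto $R'/R'_N$.

\textit{Step 4: Back to $X_1,\ldots,X_m$.} Let $R^0$ be the localization of the algebra generated by the $X_{i_1}\cdots X_{i_l}s$ with $l\le n_0$. By Step 3, for every $n$ and $s$ there are $a,b\in R^0[\theta]$ with $w(b)=0$ and $b\,\partial^ns\equiv a$ modulo $\OO_N[\theta]$. The maximal ideal of $R^0/R^0_N$ is nilpotent, and $b$ is nonzero modulo this ideal. Hence multiplication by $b$ is injective on $M[\theta]$ for every module $M$ over $R^0/R_N^0$. Take $M=\OO/(R^0+\OO_N)$. It follows that all coefficients of the polynomials $\partial^ns\in K[\theta]$ lie in $R^0+\OO_N$.

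It remains to see that each $X_{i_1}\cdots X_{i_l}s$ is in the real span of these coefficients. Let $\ell\colon K\to\RR$ be a linear functional that vanishes on them. Substitute $\theta_{ij}=u_i^{(j)}(0)$, where the $u_i$ are real polynomials. Then, as formal series,
$$\sum_n\partial^ns\,\frac{t^n}{n!}=\sum_{l,\,i_1,\ldots,i_l}X_{i_1}\cdots X_{i_l}s\int_{0<t_1<\ldots<t_l<t}u_{i_1}(t_1)\cdots u_{i_l}(t_l).$$
By homogeneity in $u$, the functional $\ell$ kills the part with a fixed $l$. By density, this is true for all continuous $u$. Let $u$ be a linear combination of $l$ bump functions with successive disjoint supports, in the directions $i_1,\ldots,i_l$. The multilinear term gives $\ell(X_{i_1}\cdots X_{i_l}s)=0$. Hence $R=R^0+R_N$.
\end{proof}

The next lemma is a weak form of the Hukuhara--Turrittin decomposition for several derivations. The method is standard in nonarchimedean analysis; see \cite[Chapter 6]{kedlaya}.

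\begin{lemma}
\label{turrittin}
Let $F$ be an algebraically closed field valued by $w$. Let $E_1,\ldots,E_r$ be monotone derivations with $[E_i,E_j]=\sum_kc_{ij}^kE_k$ and $c_{ij}^k\in\OO$. Let $\nabla_i$ be additive operators on a finite-dimensional $F$-space $\mathcal V$ that satisfy the same relations and $\nabla_i(fe)=E_i(f)e+f\nabla_ie$. Then $\mathcal V$ has a basis in which all off-diagonal entries of all $\nabla_i$ lie in $\OO$.
\end{lemma}

\begin{proof}
The conclusion is stable under small changes of the basis, so we may assume that $F$ is complete. We use induction on $\dim\mathcal V$. Subtracting the normalized traces in some basis preserves the relations. After that, the traces in every basis lie in $\OO$.

For $0\ne e\in\mathcal V$ let $\nabla_i^ne+a_1\nabla_i^{n-1}e+\ldots+a_ne=0$ be the shortest such relation. Let $\gamma_i(e)$ be the maximum of $0$ and the numbers $-w(a_l)/l$. If $w(f)\ge\gamma_i(e)$, then the $\OO$-span of the $f^l\nabla_i^le$, $l<n$, is stable under $f\nabla_i$. If $w(f)=\gamma_i(e)>0$, then $f\nabla_i$ acts on this module modulo $\mm$ by a companion matrix that is not nilpotent. In that case $(f\nabla_i)^le\not\to0$ as $l\to\infty$.

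Let $\gamma$ be the maximum of $\gamma_i(e)$ over all $i$ and all $e$ in a fixed basis, and choose $f$ with $w(f)=\gamma$. Each $f\nabla_i$ stabilizes a lattice, that is, the $\OO$-span of a basis. So $(gf\nabla_i)^le\to0$ for all $e\in\mathcal V$ and $g\in\mm$. Hence $\gamma_i(e)\le\gamma$ for all $e\ne0$. Consequently, the $\OO$-span $M$ of the vectors $(f\nabla_1)^{n_1}\cdots(f\nabla_r)^{n_r}e$, with $e$ in the basis, is finitely generated. It is a lattice stable under all $f\nabla_i$, because
\begin{equation}
\label{comm}
[f\nabla_i,f\nabla_j]\in\sum_kf\OO\cdot f\nabla_k.
\end{equation}
If $\gamma=0$, we are done.

Otherwise the $f\nabla_i$ act on $M/\mm M$ by linear maps of trace zero. Say that $\gamma$ is attained for $i=1$. Then the map induced by $f\nabla_1$ is not nilpotent, so it has two distinct eigenvalues. Successive approximation, which solves a Sylvester equation at each step, gives a proper splitting $M=M_1\oplus M_2$ that is stable under $f\nabla_1$, with disjoint spectra modulo $\mm$.

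Let $C_j$ be the block of $f\nabla_j$ that maps $M_1$ to $M_2$. The corresponding block of $[f\nabla_1,f\nabla_j]$ has the same value as $C_j$, since the Sylvester operator is invertible modulo $\mm$. By \eqref{comm}, $w(C_j)\ge\gamma+\min_kw(C_k)$ for every $j$. So all $C_j$ vanish, and so do the opposite blocks. Now apply the induction hypothesis to both summands.
\end{proof}

\section{An Artin--Lang theorem for foliations}
\label{sec5}

Let $K$ be a finitely generated field over $\RR$ with an ordering $\alpha$. A \emph{neighbourhood} of $\alpha$ is the set of real points of a nonsingular affine model of $K$ at which finitely many $\alpha$-positive functions are positive. Neighbourhoods are nonempty by the Artin--Lang theorem. We always shrink them so that the functions under consideration are regular on them.

For the induction we need a generalization of foliations. A \emph{Lie algebroid} over $K$ is a finite-dimensional $K$-space $\LL$ with a real Lie bracket and a $K$-linear Lie homomorphism $\rho\colon\LL\to\Der K$, such that $[Y,fY']=(\rho(Y)f)Y'+f[Y,Y']$. Let $E_1,\ldots,E_r$ be a basis, with $[E_i,E_j]=\sum_kc_{ij}^kE_k$. Put $Q=[-1,1]^r$.

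A \emph{patch} in a neighbourhood $U$ is a smooth map $\Psi\colon Q\to U$ together with a frame $\tilde E_1,\ldots,\tilde E_r$ on $Q$ such that
$$\Psi_\ast\tilde E_i=\rho(E_i),\qquad[\tilde E_i,\tilde E_j]=\sum_k(c_{ij}^k\circ\Psi)\tilde E_k.$$
Elements of $\LL$ then lift to vector fields on $Q$, and subspaces lift to distributions. If $\rho$ is injective, a patch is an immersed piece of a leaf.

\begin{theorem}
\label{al}
Let $\LL$ be a Lie algebroid over $K$ such that $\ker\rho$ is solvable. Suppose that $\LL$ is spanned by the Lie monomials in $X_1,\ldots,X_m$, and that all $\rho(X_i)$ are small for $\alpha$. Let $\mathcal H$ be a finite set of hyperplanes of $\LL$ that are closed under the bracket. Then for every $\eta>0$, every neighbourhood $U$ of $\alpha$ contains a patch such that:
\begin{enumerate}
\item[(a)] the lift of each $X_i$ has $C^1$-norm less than $\eta$;
\item[(b)] the lift of each $H\in\mathcal H$ makes an angle less than $\eta$ with some constant hyperplane.
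\end{enumerate}
\end{theorem}

Only (a) is needed in the applications, but (b) drives the induction.

\begin{proof}
We use induction on the transcendence degree of $K$, and then on $r$. For $r=0$ any point of $U$ will do.

\medskip
\textit{Step 1: The case $\ker\rho\ne0$.} The last nonzero term $\ab$ of the derived series of $\ker\rho$ is an abelian ideal of $\LL$. Take a patch on a cube $Q'$ for $\LL/\ab$ and the hyperplanes $H/\ab$, where $\ab\subseteq H\in\mathcal H$.

The pullback of $\LL$ to $Q'$ is an extension of $TQ'$ by the pullback of $\ab$. The latter is a flat vector bundle, so we identify it with the trivial bundle with fibre $\RR^n$. The curvature of a splitting is a closed $2$-form, hence exact. So the extension is the algebroid of the vector fields on $Q'\times\RR^n$ that are invariant under translations of the coordinate $s\in\RR^n$. Restrict to $Q'\times[-l,l]^n$ and rescale $s$ by $l$. For large $l$, (a) holds, and (b) holds for the $H$ that contain $\ab$.

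If $H\not\supseteq\ab$, then $H+\ab=\LL$, and we may assume that this holds at every point of $U$. So $H\cap\ab$ is an ideal, and its pullback is a constant hyperplane of $\RR^n$. Thus $H$ lifts to the kernel of $\ell(ds)+\beta$, where $\ell\ne0$ is constant and $\beta$ is a form on $Q'$. After rescaling, this kernel tends to that of $\ell(ds)$ as $l\to\infty$.

From now on $\LL\subseteq\Der K$ and $r>0$. In particular, $K\ne\RR$.

\medskip
\textit{Step 2: A lattice and a normal form.} Let $v$ be the valuation of $\OO_\alpha$. It has finite rank. Let $w$ be its coarsening of rank one, and use the notation of Section \ref{sec4}. The residue field $k$ has smaller transcendence degree than $K$ and inherits an ordering $\bar\alpha$.

A small derivation $X$ is monotone for $w$. Indeed, suppose that $\lambda=Xf/f$ has $w(\lambda)<0$. Choose $n\in\ZZ$ such that $g=f\lambda^n$ satisfies $0\le v(g)<-v(\lambda)$. Smallness, applied to $1/\lambda$, gives $v(X\lambda/\lambda)>v(\lambda)$. So $v(Xg)=v(g\lambda)<0$, a contradiction. The derivations of $k$ induced by the $X_i$ are small for $\bar\alpha$.

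Choose $x_1,\ldots,x_r\in\OO$ such that $Y\mapsto(Yx_a)_a$ is an isomorphism $\LL\to K^r$. Among all $r$-tuples of Lie monomials in the $X_i$, choose $E_1,\ldots,E_r$ so that $w(\det(E_ix_a))$ is minimal. The minimum exists by Proposition \ref{tame}, applied to a set $S$ that contains the $x_a$. By Cramer's rule all Lie monomials lie in $\sum_i\OO E_i$. In particular, $c_{ij}^k\in\OO$. The $E_i$ are monotone.

Extend $x$ to a transcendence basis $(x,y)$ in $\OO$, where $y=(y_1,\ldots,y_p)$. There is a $p\times r$ matrix $F$ over $K$ with $Yy=F\cdot Yx$ for all $Y\in\LL$. So the leaves are the solutions of the completely integrable system $dy=F\,dx$. Its linearization has the matrices $J_i=\partial_yF\cdot E_ix$. The operators $E_i-J_i$ describe the action of $E_i$ on $(\Der K)/\LL$, so Lemma \ref{turrittin} applies to them.

We may replace $K$ by a finite ordered extension, because a patch for the extension projects to a patch for $K$. We then have $T\in\mathrm{GL}_p(K[\sqrt{-1}])$ such that
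\begin{equation}
\label{normal}
T^{-1}(J_iT-E_iT)=\diag(\lambda_{1i},\ldots,\lambda_{pi})+B_i,
\end{equation}
where $B_i$ has entries in $\OO[\sqrt{-1}]$. Regard $\lambda_j=(\lambda_{ji})_i$ and $B=(B_i)_i$ as $1$-forms on $\LL$, and let $d$ be the exterior differential of $\LL$.

If $\re\lambda_j$ has coefficients in $\OO$, we move it into $B$ and call $j$ \emph{neutral}. Otherwise write $\re\lambda_j=\omega_j/g_j$, where $0<g_j\in\mm$ and $\omega_j$ has coefficients in $\OO$, not all in $\mm$. Flatness gives $d(\lambda_j+B_{jj})=\sum_{l\ne j}B_{jl}\wedge B_{lj}$, so $d\re\lambda_j$ has coefficients in $\OO$. Since
$$d\omega_j=(dg_j/g_j)\wedge\omega_j+g_j\,d\re\lambda_j,$$
the reduction of $\omega_j$ satisfies $\bar\omega_j\wedge d\bar\omega_j=0$. Likewise, each $H\in\mathcal H$ is the kernel of a form $\omega_H$ over $\OO$ with $\bar\omega_H\ne0$ and $\bar\omega_H\wedge d\bar\omega_H=0$.

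Choose $z\in\OO$ with $K=\RR(x,y,z)$, and let $h(x,y,z)=0$ be its irreducible equation. Fix $e>0$ in $\mm$ and normalize $w(e)=1$. Let $S\subset\OO$ be a finite set that contains
\begin{itemize}
\item $x,y,z,e$, the $E_ie/e$, the $g_j$, and lifts of a transcendence basis of $k$;
\item the $c_{ij}^k$ and the coefficients of $X_i$, $\omega_j$, $\omega_H$, $\re B$ and $\operatorname{Im}B$.
\end{itemize}
Choose a polynomial $D(x,y,z)$, nonzero in $K$, such that on $\{h=0,\ D\ne0\}$ all functions and vector fields introduced so far are regular. We also require that $\partial_zh$, $\det T$, $\det(E_ix_a)$, $e$, the $g_j$ and the functions defining $U$ have no zeros there. Shrink $U$ so that $D\ne0$, $e>0$ and $g_j>0$ on $U$. Finally add $e^n/D$ to $S$, for some $n\ge w(D)$.

\medskip
\textit{Step 3: The reduced algebroid.} Let $R$ be the ring of Proposition \ref{tame} for $S$ and $E_1,\ldots,E_r$, and let $\kappa$ be its residue field. It is finitely generated over $\RR$, and $k$ is algebraic over it. Reduction of $\bigoplus_iRE_i$ gives a Lie algebroid $\bar\LL=\bigoplus_i\kappa\bar E_i$ over $\kappa$. It is spanned by the Lie monomials in the $\bar X_i$. The kernels of the $\bar\omega_j$ and $\bar\omega_H$ are hyperplanes closed under the bracket.

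The kernel of $\bar\LL\to\Der\kappa$ is solvable. To see this, let $Y,Y'\in\bigoplus_iRE_i$ act trivially on $\kappa$. They then act trivially on $k$. So for $f\in K^\times$,
$$[Y,Y']f/f=Y(Y'f/f)-Y'(Yf/f)\in\mm.$$
Thus $[Y,Y']$ strictly increases $w$. On $R$ there are only finitely many values below any bound. Hence every sufficiently long Lie monomial in such commutators sends the $x_a$ to elements of value greater than $w(\det(E_ix_a))$, and so it reduces to zero. Therefore the derived algebra of the kernel is nilpotent.

\medskip
\textit{Step 4: A patch for $\bar\LL$.} Fix a large integer $N$. Below, $C$ denotes various exponents that depend only on the choices in Step 2, and not on $N$.

By Proposition \ref{tame} there is a finite set $S'$ with $S\subseteq S'\subset R$ such that $R/R_N=\mathcal R/I$. Here $\mathcal R$ is the localization of the polynomial ring $\RR[Z_s\mid s\in S']$ at a prime ideal $\mathfrak p$, and $Z_s\mapsto s$. Lift the $E_i$ to derivations $E_i^\flat$ of $\mathcal R$. Then
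\begin{equation}
\label{flat}
E_i^\flat I\subseteq I,\qquad\Big([E_i^\flat,E_j^\flat]-\sum_kZ_{c_{ij}^k}E_k^\flat\Big)\mathcal R\subseteq I.
\end{equation}
We regard the $E_i^\flat$ as rational vector fields on $\RR^{S'}$. They are tangent to the zero set of $\mathfrak p$, which is a model of $\kappa$, and they induce the action of $\bar E_i$ on it.

Let $a_1,\ldots,a_l$ be polynomials that generate $I$. Let $\Sigma\subseteq\RR^{S'}$ be the image of the set of points of $U$ at which all $s\in S'$ are regular and all $|a_j|$ are less than $e^{N-1}$. These inequalities hold at $\alpha$. In the real spectrum of $\RR[Z]$, the point $\bar\alpha$ is a specialization of $\alpha$. So the closure of $\Sigma$ contains a neighbourhood $\bar U$ of $\bar\alpha$ in the model of $\kappa$. Shrink $\bar U$ so that the forms $\bar\omega_j$, $\bar\omega_H$ and the finitely many denominators from $\mathcal R$ that we use have no zeros on it.

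By the induction hypothesis, $\bar U$ contains a patch $\Psi_0$ for $\bar\LL$ that satisfies (a) and (b), for the kernels of all $\bar\omega_j$ and $\bar\omega_H$, with a tolerance as small as we like. Let $\vartheta_0^1,\ldots,\vartheta_0^r$ be its coframe.

The direction of the lift of $\bar\omega_j$ is close to a constant unit covector $\ell_j$. In a suitable orthonormal basis, all coordinates of all $\ell_j$ are bounded away from zero by a constant that depends only on $r$ and $p$. Restrict the patch to the cube with these axes and half-side $r^{-1/2}$, and rescale this cube to $Q$. The tolerance changes only by a bounded factor. Let $p_j$ be the vertex of $Q$ at which $\ell_j$ is maximal. If the tolerance was small enough, there is $c>0$ with
\begin{equation}
\label{descent}
\bar\omega_j|_{t'}(t-p_j)\le-c\,|t-p_j|\qquad(t,t'\in Q).
\end{equation}
For neutral $j$ put $p_j=0$.

\medskip
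\textit{Step 5: Approximate leaves.} Take a sequence of points of $\Sigma$ that tends to $\Psi_0(0)$. Write $\eps$ for their coordinate $Z_e$, so that $\eps\to0$. Constants implied by $O(\cdot)$ may depend on everything except the point of the sequence.

Put $\nu^i(\tau,t)=\vartheta_0^i|_{\tau t}(t)$ for $\tau\in[0,1]$ and $t\in Q$. Let $\gamma(\tau,t)$ solve
$$\partial_\tau\gamma=\sum_i\nu^iE_i^\flat(\gamma),$$
with the chosen point of $\Sigma$ as $\gamma(0,t)$. Then $\gamma\to\Psi_0(\tau t)$ in $C^\infty$. By \eqref{flat}, the vector $(a_j(\gamma))_j$ solves a homogeneous linear equation in $\tau$ with smooth bounded coefficients. So every fixed element of $I$, evaluated on $\gamma$, is $O(\eps^{N-1})$ with all its derivatives.

Define $\theta_a^k(\tau,t)$ by $\theta_a^k(0,t)=0$ and
$$\partial_\tau\theta_a^k=\partial_{t_a}\nu^k+\sum_{i,j}Z_{c_{ij}^k}(\gamma)\,\theta_a^i\nu^j.$$
For $\gamma=\Psi_0(\tau t)$ this is the structure equation of $\vartheta_0$. Therefore $\vartheta_\eps^k:=\sum_a\theta_a^k(1,t)\,dt_a$ tends to $\vartheta_0^k$ in $C^\infty$. By \eqref{flat}, the vector $\partial_{t_a}\gamma-\sum_k\theta_a^kE_k^\flat(\gamma)$ solves a linear equation in $\tau$ with source $O(\eps^{N-1})$, and it vanishes at $\tau=0$. Thus $\gamma_1:=\gamma(1,\cdot)$ satisfies
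$$d\gamma_1=\sum_kE_k^\flat(\gamma_1)\,\vartheta_\eps^k+O(\eps^{N-1})\quad\text{in }C^\infty.$$

We now return to the model of $K$. Because $E_ie/e\in S$, the function $Z_e(\gamma)$ stays comparable to $\eps$. Because $e^n/D\in S$, we have $1/D=O(\eps^{-C})$ along $\gamma_1$. Moreover, $h=O(\eps^{N-1})$ and $1/\partial_zh=O(\eps^{-C})$ there.

Let $x(t),y(t)$ be the corresponding coordinates of $\gamma_1$. Correcting the coordinate $z$ by $O(\eps^{N-C})$, we get a map $\Psi_\eps$ from $Q$ to $\{h=0,\ D\ne0\}$. Its image lies in $U$, since $\Psi_\eps(0)\in U$ and $Q$ is connected. The functions from Step 2 are analytic in $(x,y)$ on a ball of radius $\eps^C$ around each $\Psi_\eps(t)$, and their derivatives of order at most four are $O(\eps^{-C})$ there.

For $s\in S$, the equations that express $s$ and $E_is$ through $x,y,z$ and $1/D$ hold modulo $I$ after clearing denominators. Hence, in $C^2$,
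\begin{equation}
\label{approx}
s\circ\Psi_\eps\to\bar s\circ\Psi_0,\qquad d(s\circ\Psi_\eps)=\sum_i(E_is)(\Psi_\eps)\,\vartheta_\eps^i+O(\eps^{N-C}).
\end{equation}

\medskip
\textit{Step 6: True leaves.} We look for a leaf of the form $(x(t),y(t)+u(t))$. The condition is the completely integrable system
$$du=G(t,u):=F(x(t),y(t)+u)\,dx(t)-dy(t).$$
By \eqref{approx}, $G(t,0)=O(\eps^{N-C})$ and $\partial_uG(t,0)=\sum_iJ_i\vartheta_\eps^i+O(\eps^{N-C})$. Take two copies of this system, with unknowns $u$ and $u'$, and put $u+\sqrt{-1}\,u'=T(\Psi_\eps)\xi$. By \eqref{normal} we get a completely integrable system
\begin{equation}
\label{system}
d\xi_j=\lambda_j\xi_j+\Theta_j(t,\xi),\qquad j=1,\ldots,p,
\end{equation}
for $\xi\in\CC^p$, viewed as a real space. Here $\lambda_j$ now denotes $\sum_i\lambda_{ji}(\Psi_\eps)\vartheta_\eps^i$. If $N$ is large, then $\Theta(t,0)=O(\eps^{N-C})$, and $\partial_\xi\Theta=O(1)$ for $|\xi|\le\eps^{N/2}$.

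We solve \eqref{system} by the Lyapunov--Perron method along rays. For a $1$-form $\beta$ put
$$(\mathcal K_j\beta)(t)=\int_0^1\exp\Big(\int_\tau^1\lambda_j(\dot\chi)\Big)\,\beta(\dot\chi(\tau))\,d\tau,\qquad\chi(\tau)=p_j+\tau(t-p_j).$$
Use the norm $\sup_te^{-\Lambda|t|}|\cdot|$, where $e^{(\cdot)}$ is the exponential function. For neutral $j$ the operator $\mathcal K_j$ has norm at most $1/\Lambda$. For the other $j$ we have $g_j(\Psi_\eps)\to0^+$ uniformly, so $\|\mathcal K_j\|\to0$ by \eqref{descent}.

Choose $\Lambda$ large and then $\eps$ small. Then $\xi\mapsto(\mathcal K_j\Theta_j(\cdot,\xi))_j$ is a contraction with constant at most $\frac12$, and it has a fixed point $\xi=O(\eps^{N-C})$. When we differentiate this map in $t$, the highest derivative of $\xi$ enters with the same contraction constant. So the iterates are bounded in every $C^n$, and $\xi$ is smooth.

The forms $\pi_j=d\xi_j-\lambda_j\xi_j-\Theta_j(t,\xi)$ vanish on the radial field $t-p_j$. We claim that they are zero. Complete integrability gives
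$$d\pi_j=\lambda_j\wedge\pi_j+(\partial_\xi\Theta\wedge\pi)_j.$$
Fix a vector $b$ and put $\phi(\tau)=\tau\,\pi_j|_{\chi(\tau)}(b)$. Cartan's formula for the radial field gives
$$\phi'=\lambda_j(\dot\chi)\phi+\tau\,(\partial_\xi\Theta\wedge\pi)_j(\dot\chi,b),\qquad\phi(0)=0.$$
So $\|\pi_j\|\le O(1)\,\|\mathcal K_j\|\,\|\pi\|$. With $\Lambda$ large and $\eps$ small as above, this forces $\pi=0$. Thus $\xi$ solves \eqref{system}.

We have found a solution $u=O(\eps^{N-C})$ of $du=G(t,u)$. By this equation, the same kind of bound holds in $C^2$. So $\Psi=(x,y+u)$ maps $Q$ into a leaf, and into $U$. Define forms $\vartheta^i$ by $dx=\sum_i(E_ix)(\Psi)\vartheta^i$. For $N$ large, \eqref{approx} shows that $\vartheta^i\to\vartheta_0^i$ and $s\circ\Psi\to\bar s\circ\Psi_0$ in $C^1$ for all $s\in S$. Hence for small $\eps$ the map $\Psi$, with the frame dual to $\vartheta$, is a patch. The coefficients of the $X_i$ and $\omega_H$ belong to $S$, so this patch inherits (a) and (b) from $\Psi_0$.
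\end{proof}

\section{Applications}
\label{sec6}

We return to the notation of Sections \ref{sec1} and \ref{sec2}.

\begin{theorem}[Positivstellensatz for second order operators]
\label{main}
Properties (A1), (A2) and (A3) are equivalent.
\end{theorem}

\begin{proof}
For $A=0$, (A1) implies (A2) by Artin's theorem. By Propositions \ref{easy} and \ref{algebra}, it remains to show that (A1) implies (A1').

Suppose that (A1') fails for $\varphi$, $\Phi$ and $\alpha$. Then $\delta(\sigma_\Phi)/\Phi<-\eta_0$ on some neighbourhood $U$ of $\alpha$, where $\eta_0>0$ is real. We may assume that $U\to\{p\ne0\}\subseteq\RR^d$ is a local diffeomorphism, with $p$ as in (A1). Put $X_i'=\varphi^{-1}X_i$ and $Y_i'=X_i'+\frac12\dv X_i'$. Then $(Y_i+(\sigma_\Phi)_i)\varphi^{-1}=Y_i'$, so \eqref{riccati} gives
\begin{equation}
\label{conjug}
\varphi^{-1}P\varphi^{-1}=\sum_iY_i'^{\,\ast}Y_i'+\delta(\sigma_\Phi)/\Phi.
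\end{equation}

Apply Theorem \ref{al} to the span of the Lie monomials in the $X_i'$, with $\mathcal H$ empty. Since $Q$ is compact and simply connected, the patch extends to a local diffeomorphism $Q\times B\to U$, where $B$ is a small ball, that maps each slice $Q\times\{b\}$ into a leaf. The lifts $\tilde X_i$ of the $X_i'$ are tangent to the slices. If $B$ is small, they have $C^1$-norm less than $\eta$ on each slice.

Let $\mu\,dt\,db$ be the pullback of Lebesgue measure. Put $u=\mu^{-1/2}\chi(t)\chi_1(b)$, where $\chi$ and $\chi_1$ are bump functions in the interiors of $Q$ and $B$, and $\chi$ does not depend on $\eta$. Then
$$Y_i'u=\mu^{-1/2}\big(\tilde X_i\chi+\tfrac12\chi\dv_t\tilde X_i\big)\chi_1,$$
so $\|Y_i'u\|=O(\eta)\|u\|$. For small $\eta$, \eqref{conjug} shows that $\tilde u=u/\varphi$ satisfies
$$\int_{Q\times B}\big(|X\tilde u|^2+V\tilde u^2\big)\,\mu\,dt\,db<0.$$

For $x\in\RR^d$, let $u_0(x)^2$ be the sum of $\tilde u^2$ over the preimages of $x$, with $u_0\ge0$. Locally $u_0$ is the norm of a smooth vector function. So it is Lipschitz, and it has compact support in $\{p\ne0\}$. By the Cauchy--Schwarz inequality, $|Xu_0|^2$ is almost everywhere at most the sum of $|X\tilde u|^2$ over the preimages. Hence $q(u_0)<0$. A mollification of $u_0$ contradicts (A1).
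\end{proof}

The first corollary is a Positivstellensatz for pairs representation-vector with one constraint. It is an analogue for $\WW$ of Question B in \cite{c1}.

\begin{cor}[Finsler's Lemma for second order operators]
Let $P,G\in\WW$ be real symmetric operators of order at most two, with $\langle Gu,u\rangle>0$ for some test function $u$. Suppose that every test function with $\langle Gu,u\rangle\ge0$ satisfies $\langle Pu,u\rangle\ge0$. Then there are a real $r\ge0$ and nonzero $c_1,\ldots,c_k\in\rx$, $k\ge1$, such that
$$\sum_jc_j(P-rG)c_j\in\textstyle\sum\WW^2.$$
\end{cor}

\begin{proof}
The joint range of two real quadratic forms is convex \cite{dines}. Separating it from the set $\{\langle Gu,u\rangle>0,\ \langle Pu,u\rangle<0\}$ gives $r\ge0$ such that $P-rG$ is nonnegative. Now apply Theorem \ref{main}.
\end{proof}

The second corollary gives an algebraic certificate for bounded exit times, with no compactness assumption.

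\begin{cor}
Let $X$ be a polynomial vector field and let $U\subseteq\RR^d$ be open and semialgebraic. Suppose that the durations of the trajectory segments of $X$ in $U$ are bounded. Then there are rational functions $c_1,\ldots,c_k$ with $|c_j|\le1$ such that $\sum_j(Xc_j)^2\ge1$ at all points of $U$ where they are defined.
\end{cor}

\begin{proof}
Let $\alpha$ be an ordering of $\RR(\underline x)$ at which the conditions defining $U$ hold. In a patch that satisfies (a), the trajectory through the centre lasts for time at least $1/\eta$. So $X$ is not small for $\alpha$, by Theorem \ref{al}. Hence there is $f\in\mm_\alpha$ with $(Xf)^2>_\alpha2$. Then $c=f/(1+f^2)$ satisfies $|c|\le1$ and $(Xc)^2>_\alpha1$. By the compactness of the space of orderings, finitely many such $c$ give the inequality on a dense open subset of $U$. The claim follows by continuity.
\end{proof}

We end with two examples on the limits of Theorem \ref{main}.

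\begin{ex}
The hypersurface in (A1) cannot be omitted. The operator $P=-\partial^2+x^2-3$ has the eigenvalue $-2$, but $xPx=(x\partial+x^2)^\ast(x\partial+x^2)$.
\end{ex}

\begin{ex}
\label{exorder}
The implication from (A1) to (A2) fails in order four. Let $f$ be a nonnegative quartic form in four variables that is not a sum of squares. The operator $P=f(\partial)\in\mathcal W(4)$ is real, symmetric and nonnegative. Filter $\mathcal W(4)$ by the degree in $x$. The graded algebra is the polynomial algebra $\CC[x,\xi]$, where $\xi=-\sqrt{-1}\,\partial$. If (A2) held, its leading terms would express $g(x)f(\xi)$ as a sum of squares for some nonzero $g\ge0$. Evaluating at a point where $g>0$ gives a contradiction. So any extension to higher order must allow derivatives in the denominators.
\end{ex}

\end{document}
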